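\documentclass[aps,pra,onecolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Liouvillian Gap and Spin-Resolved Lifetimes of a One-Dimensional Yang--Gaudin Model with Two-Body Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Liouvillian gap of the spin-$1/2$ Yang--Gaudin gas with two-body loss on a ring, for both bosons and fermions. Let $c$ be the interaction strength, $\gamma$ the loss strength, $L$ the length, and $z=c-i\gamma$. For all couplings and all particle numbers, the gap lies between two absolute multiples of $\gamma/[L(1+|z|^2L^2)]$. For small and for large $|z|L$, with thresholds independent of the particle number, it equals the two-body decay rate exactly. Every state relaxes exponentially to a dark subspace, which consists of fully polarized fermions or of at most two bosons. We also obtain the slowest decay rate of every spin sector at weak and at strong coupling. These rates show the dissipative reversal of spin stability for every particle number at weak coupling, and for every even number of bosons at strong coupling. For six strongly coupled fermions, the ordering fails. We do not assume diagonalizability, completeness of the Bethe states, or boundedness of the jump term.
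\end{abstract}

\maketitle

\section{Introduction}

Inelastic collisions remove atoms from ultracold gases, and they also select the states that survive. In the Markov regime this process is described by the Gorini--Kossakowski--Sudarshan--Lindblad equation~\cite{GKS,Lindblad}. The basic questions about its generator, the Liouvillian, are which states are stationary and how fast they are approached.

When the environment only removes particles, the Liouvillian is triangular in the particle number. In finite dimensions its eigenvalues then follow from those of a non-Hermitian Hamiltonian~\cite{Torres}, a fact that underlies the solution of the lossy Hubbard chain~\cite{NKU}. Katsuta and Uchino~\cite{KU} carried this approach over to the continuum Yang--Gaudin model~\cite{Yang,Gaudin}. They derived the spectral relation assuming, among other things, a complete biorthogonal eigenbasis and a bounded jump term. They also found that the two-boson singlet does not decay. From numerical solutions of the Bethe equations for one state per spin sector and up to six particles, they concluded that loss favors low spin for bosons and high spin for fermions.

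Several related effects are known. Strong loss suppresses collisions~\cite{Syassen,Durr}, fully polarized fermions are dark~\cite{FossFeig,Rosso}, and loss reverses magnetic correlations in Hubbard models~\cite{NTKU}. Slow lattice modes were studied in Refs.~\cite{NKU,Yoshida}. Li \emph{et al.}~\cite{Li} recently proved a Lieb--Mattis ordering of decay rates for Hermitian spin jumps and discussed Hubbard examples. In the continuum, March\'e \emph{et al.}~\cite{Marche} analyzed two particles and found a slowest rate proportional to $L^{-3}$. A computation of particular eigenvalues, however, only bounds the many-body gap from above. A continuum gas has infinitely many levels even at fixed particle number, and their decay rates could accumulate at zero. Does the many-body system have a gap, and does the spin ordering hold when all states are taken into account?

In this work, we prove that the gap is of order $\gamma/[L(1+|z|^2L^2)]$, with constants independent of every parameter including the particle number [Eq.~\eqref{gap}]. The main tool is a comparison between free and interacting collisions that involves only a few particles at a time. We deduce exponential relaxation and find all steady states [Eq.~\eqref{relax}]. We then compute the slowest rate in each spin sector at weak and strong coupling [Eqs.~\eqref{weak} and \eqref{strong}], and show that in both regimes the gap is exactly the two-body rate [Eq.~\eqref{exact}]. We also prove the spectral relation of Ref.~\cite{KU} without its assumptions.

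\section{The model}

Section~\ref{s:master} defines the Liouvillian and its gap, Sec.~\ref{s:spin} separates the dark sectors from the lossy ones, and Sec.~\ref{s:loss} states the estimates on the loss rate that are used later. We set $\hbar=2m=1$. The letter $C$ denotes positive absolute constants, and $C_n$ denotes constants that depend only on $n$. Their values may change from line to line.

\subsection{Master equation}\label{s:master}

We consider at most $N$ spin-$1/2$ bosons or fermions, $N\ge2$, on a ring of length $L$. With $B=\hat\psi_\sigma(x)\hat\psi_{\sigma'}(x)$ and $\gamma>0$, the master equation is
\begin{equation}
\frac{d\rho}{dt}=\mathcal L\rho=-i[H,\rho]+\gamma\sum_{\sigma,\sigma'}\int_0^Ldx\,\bigl(2B\rho B^\dagger-\{B^\dagger B,\rho\}\bigr).
\end{equation}
For $n$ particles, $H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$, where $c$ is real and of either sign. We write $\mathcal L\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+\mathcal A\rho$, with $\mathcal A\rho=2\gamma\sum\int dx\,B\rho B^\dagger$ and
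\begin{equation}
H_{\rm eff}=-\sum_{j=1}^n\partial_j^2+2z\sum_{i<j}\delta(x_i-x_j),\qquad z=c-i\gamma .
\end{equation}
Our $z$ is the coupling $c'$ in the Bethe equations of Ref.~\cite{KU}.

For a two-particle state, $\mathcal A|\psi\rangle\langle\psi|=4\gamma\langle\psi|\delta(x_1-x_2)|\psi\rangle\,|0\rangle\langle0|$. The expectation value is unbounded on normalized states, so the boundedness assumed in Ref.~\cite{KU} does not hold. In Appendix~\ref{a:spec} we construct $e^{t\mathcal L}$ on trace-class operators. We show there that every eigenvalue of $\mathcal L$ nevertheless has the form
\begin{equation}\label{incl}
\lambda=-i(\varepsilon-\varepsilon'^{*}),
\end{equation}
where $\varepsilon$ and $\varepsilon'$ are eigenvalues of $H_{\rm eff}$. The Liouvillian gap is
\begin{equation}
\Delta_N=\inf\{-\mathrm{Re}\,\lambda:\ \lambda\text{ is an eigenvalue of }\mathcal L,\ \mathrm{Re}\,\lambda\neq0\}.
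\end{equation}
We will compare it with
\begin{equation}
\Delta_*=\frac{\gamma}{L(1+|z|^2L^2)} .
\end{equation}

\subsection{Spin sectors}\label{s:spin}

Let $\mathcal H_{n,M}$ be the space of $n$ particles with total spin $S=n/2-M$, where $0\le M\le n/2$. Let $P_{ij}$ exchange two coordinates and $\Pi_{ij}$ two spins. On physical states $P_{ij}=\pm\Pi_{ij}$. Throughout, the upper sign refers to bosons. Since $\sum_{i<j}\Pi_{ij}=S(S+1)+n(n-4)/4$, on $\mathcal H_{n,M}$ we have
\begin{equation}\label{casimir}
\sum_{i<j}(1+P_{ij})=\Theta_{n,M}\equiv
\begin{cases}
n(n-1)-M(n-M+1)&\text{(bosons)},\\
M(n-M+1)&\text{(fermions)}.
\end{cases}
\end{equation}
If $\Theta_{n,M}=0$, the wave function is antisymmetric in all coordinates, and the particles move freely without loss. We call these sectors \emph{dark} and denote their sum by $\mathcal D$. For fermions they are the sectors with $M=0$. For bosons they are the vacuum, the one-particle sector, and the two-particle singlet sector. We call all other sectors \emph{lossy}.

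The slowest decay rate of a sector is
\begin{equation}
\Gamma_{n,M}=\inf\{-\mathrm{Im}\,\varepsilon:\ \varepsilon\text{ is an eigenvalue of }H_{\rm eff}\text{ on }\mathcal H_{n,M}\}.
\end{equation}

For fermions it is convenient to use spin-rotation symmetry to take $S^z=S$. A state is then a scalar function, antisymmetric in the $M$ coordinates of the down spins and in the $n-M$ coordinates of the up spins. Equation~\eqref{casimir} holds for this function. Only pairs with opposite spins collide, and we call these pairs \emph{active}. For bosons we keep the spinor wave function and call all pairs active. The number of active pairs is $\nu=M(n-M)$ for fermions and $\nu=n(n-1)/2$ for bosons. In both cases all active pairs are equivalent under the permutation symmetry of the state.

\subsection{Loss rate}\label{s:loss}

Rescaling the ring to length $2\pi$ makes the momenta $k_j$ integers and gives $H_{\rm eff}=(2\pi/L)^2H_\zeta$, where
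\begin{equation}
H_\zeta=H_0+\zeta V,\quad H_0=\sum_jk_j^2,\quad V=\sum_{i<j}V_{ij},\quad V_{ij}=2\pi\delta(x_i-x_j),\quad \zeta=\frac{zL}{2\pi^2}.
\end{equation}
We put $\eta=-\mathrm{Im}\,\zeta>0$. A normalized eigenvector of $H_\zeta$ with eigenvalue $E$ satisfies
\begin{equation}\label{imE}
-\mathrm{Im}\,E=\eta\langle V\rangle .
\end{equation}

We first need three facts about free motion, proved in Appendix~\ref{a:free}. Let $V_{ij}(t)=e^{itH_0}V_{ij}e^{-itH_0}$, let $V(t)=\sum_{i<j}V_{ij}(t)$, and let $T_n=2^{13}/n$. For every time interval $J$,
\begin{equation}\label{E1}
\Bigl\|\int_JV_{ij}(t)\,dt\Bigr\|\le C\bigl(|J|^{1/2}+|J|\bigr).
\end{equation}
On a fermionic sector $\mathcal H_{n,M}$, and for $|J|\le T_n$,
\begin{equation}\label{E2}
\Bigl\|\int_JV(t)\,dt\Bigr\|\le CMn^{1/3}\bigl(|J|/T_n\bigr)^{1/3}.
\end{equation}
For every active pair and every normalized state $\psi$ of a lossy sector,
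\begin{equation}\label{E3}
\int_0^{T_n}\langle\psi|V_{ij}(t)|\psi\rangle\,dt\ge T_n/8 .
\end{equation}

We next relate free collisions to the true loss. For a normalized state $\psi$ of a lossy sector and a time $T$, define
\begin{equation}
F_{ij}=\int_0^T\langle\psi|V_{ij}(t)|\psi\rangle\,dt,\qquad F=\sum_{i<j}F_{ij},\qquad \ell=1-\|e^{-iTH_\zeta}\psi\|^2 .
\end{equation}
Thus $\ell$ is the probability that a loss has occurred by time $T$. We say that a family of nonnegative operators $O(t)$ \emph{has bound} $\beta$ if
\begin{equation}\label{beta}
\Bigl\|\int_JO(t)\,dt\Bigr\|\le\beta\,(|J|/T)^{1/3}\quad\text{for all intervals }J\subset[0,T].
\end{equation}
Appendix~\ref{a:comp} proves the following two inequalities. If every $V_{ij}(t)$ has bound $\beta$, then for each active pair
\begin{equation}\label{pair}
F_{ij}\le C\ell\left[\beta+\frac{1+n^2\beta^2|\zeta|^2}{\eta\nu}\right].
\end{equation}
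If $V(t)$ has bound $\beta$ on the sector, then
\begin{equation}\label{global}
F\le(1+C\beta|\zeta|)^2\,\frac{\ell}{2\eta}.
\end{equation}
For an eigenvector, Eq.~\eqref{imE} gives $\ell\le2\eta T\langle V\rangle$. Equations~\eqref{E1} and \eqref{global} then imply
\begin{equation}\label{eigen}
F\le T\bigl(1+Cn^2T^{1/2}|\zeta|\bigr)^2\langle V\rangle,\qquad T\le\pi .
\end{equation}

\section{The two-body problem}\label{s:two}

The bosonic triplet and the fermionic singlet have the same spectrum, which was analyzed in Refs.~\cite{Marche,KU}. We denote their slowest rate by $\Gamma_2$ and show that, at every coupling,
\begin{equation}\label{twoupper}
\Gamma_2\le C\Delta_* .
\end{equation}

In the original units, the relative wave function on $0<x<L$ is $\cos k(x-L/2)$ or $\sin k(x-L/2)$, according to the parity of the total momentum. The relative energy is $2k^2$. The contact condition $\varphi'(0)=z\varphi(0)/2$ gives
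\begin{equation}\label{twobody}
\Gamma_2=\inf\bigl\{-2\,\mathrm{Im}\,k^2:\ 2k\tan(kL/2)=z\ \text{ or }\ 2k\cot(kL/2)=-z\bigr\}.
\end{equation}
With $s=(kL/2)^2$, the first equation reads $f(s)=zL$, where $f(s)=4\sqrt s\tan\sqrt s$. This meromorphic function maps $(-\infty,\pi^2/4)$ onto the real line with $f'>0$, and it has a simple pole at $\pi^2/4$.

Near any real value of $zL$, and near infinity, $f$ therefore has an analytic local inverse that is real on the real axis. That inverse satisfies
\begin{equation}\label{ims}
|\mathrm{Im}\,s|\le\mathrm{const}\times\frac{\gamma L}{1+|z|^2L^2}.
\end{equation}
For nonreal $zL$ a root also exists, because $4\sqrt s\sin\sqrt s-zL\cos\sqrt s$ is an entire function of order $1/2$. This root persists and stays bounded under small changes of $zL$, so Eq.~\eqref{ims} again holds locally. The closed lower half-plane together with infinity is compact. Hence one constant suffices in Eq.~\eqref{ims}, and Eq.~\eqref{twoupper} follows from $2k^2=8s/L^2$.

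The local inverse at infinity is $s=\pi^2/4-2\pi^2/(zL)+\cdots$, with real coefficients. It gives
\begin{equation}\label{twostrong}
\Gamma_2\le\frac{16\pi^2\gamma}{|z|^2L^3}\bigl[1+O(1/|z|L)\bigr]\qquad(|z|L\to\infty),
\end{equation}
uniformly in $\arg z$.

\section{The many-body problem}

\subsection{Decay at arbitrary coupling}

We show that there is an absolute constant $\alpha>0$ such that, in every lossy sector and for all $c\in\mathbb R$, $\gamma>0$, $L>0$ and $t\ge0$,
\begin{equation}\label{main}
\bigl\|e^{-itH_{\rm eff}}\big|_{\mathcal H_{n,M}}\bigr\|^2\le2\exp\bigl(-2\alpha n^{1/6}\Delta_*t\bigr).
\end{equation}
In particular, $\Gamma_{n,M}\ge\alpha n^{1/6}\Delta_*$.

Take $T=T_n$ and put $d=\eta/(1+|\zeta|^2)\le1/2$. By Eq.~\eqref{E1}, each $V_{ij}(t)$ has bound $Cn^{-1/2}$. Equations~\eqref{E3} and \eqref{pair} give
\begin{equation}\label{first}
T_n\le C\ell\left[n^{-1/2}+\frac{1+n|\zeta|^2}{\eta\nu}\right],
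\qquad\text{and so}\qquad
\frac{\ell}{T_n}\ge\frac dC\min\Bigl(n^{1/2},\frac\nu n\Bigr).
\end{equation}
For bosons $\nu/n\ge n/4$, and for fermions $\nu/n\ge M/2$. Thus $\ell/T_n\ge n^{1/6}d/C$ for all lossy bosonic sectors, and for fermions with $M\ge n^{1/6}$.

For fermions with $1\le M<n^{1/6}$, we use Eq.~\eqref{global} instead. Here $F\ge\nu T_n/8$ by Eq.~\eqref{E3}, and $\beta=CMn^{1/3}$ by Eq.~\eqref{E2}. Therefore
\begin{equation}
\frac{\ell}{T_n}\ge\frac{\eta Mn}{C(1+Mn^{1/3}|\zeta|)^2}\ge\frac{n^{1/3}d}{CM}\ge\frac{n^{1/6}d}{C}.
\end{equation}

In all cases $\ell\ge\ell_0\equiv T_nn^{1/6}d/C$ for every normalized initial state. Enlarging $C$, we may assume $\ell_0\le1/2$. Iteration gives
\begin{equation}
\|e^{-itH_\zeta}\|^2\le(1-\ell_0)^{\lfloor t/T_n\rfloor}\le2e^{-\ell_0t/T_n}
\end{equation}
on the sector. Since $(2\pi/L)^2d\ge2\Delta_*$, this proves Eq.~\eqref{main}.

If $H_{\rm eff}\psi=\varepsilon\psi$, then $|\psi\rangle\langle0|$ is an eigenoperator of $\mathcal L$ with eigenvalue $-i\varepsilon$. Together with Eq.~\eqref{incl}, this shows that
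\begin{equation}\label{min}
\Delta_N=\min\{\Gamma_{n,M}:\ n\le N,\ \mathcal H_{n,M}\text{ lossy}\}.
\end{equation}
Equations~\eqref{twoupper} and \eqref{main} now give, for both statistics and every $N\ge2$,
\begin{equation}\label{gap}
\frac{\alpha\gamma}{L(1+|z|^2L^2)}\le\Delta_N\le\frac{C\gamma}{L(1+|z|^2L^2)} .
\end{equation}

\subsection{Steady states}

We show that for every initial density matrix there is a density matrix $\rho_\infty$ supported in $\mathcal D$ such that
\begin{equation}\label{relax}
\bigl\|\rho(t)-e^{-itH}\rho_\infty e^{itH}\bigr\|_1\le4\cdot3^{N/4}e^{-\alpha\Delta_*t/2}.
\end{equation}

Let $P_{\mathcal D}$ project onto $\mathcal D$, and put $p(t)=\mathrm{Tr}[(1-P_{\mathcal D})\rho(t)]$ and $\Delta=\alpha\Delta_*$. Let $j(t)$ be the probability density of the time of the first loss. Equation~\eqref{main} gives $\int_t^\infty j(s)\,ds\le2e^{-2\Delta t}$, and integration by parts gives $\int_0^\infty e^{\Delta s}j(s)\,ds\le3$.

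Suppose that $p(t)\le K_{N-2}e^{-\Delta t}$ for all states with at most $N-2$ particles. This holds with $K_0=K_1=0$. Conditioning on the first loss, as in Eq.~\eqref{duhamel}, we obtain for at most $N$ particles
\begin{equation}
p(t)\le2e^{-2\Delta t}+K_{N-2}\int_0^te^{-\Delta(t-s)}j(s)\,ds\le(2+3K_{N-2})e^{-\Delta t}.
\end{equation}
By induction, $p(t)\le3^{N/2}e^{-\Delta t}$.

The Cauchy--Schwarz inequality gives $\|\rho(t)-P_{\mathcal D}\rho(t)P_{\mathcal D}\|_1\le2\sqrt{p(t)}$. The evolution contracts the trace norm and is unitary on $\mathcal D$. Hence $\tilde\rho(t)=e^{itH}\rho(t)e^{-itH}$ satisfies $\|\tilde\rho(t')-\tilde\rho(t)\|_1\le4\sqrt{p(t)}$ for $t'\ge t$. Letting $t'\to\infty$ proves Eq.~\eqref{relax}.

The steady states are therefore exactly the density matrices on $\mathcal D$ that commute with the kinetic energy. For fermions, the known polarized dark states~\cite{FossFeig,Rosso} exhaust the possibilities. For bosons, the singlets of Ref.~\cite{KU} are the only dark states with more than one particle. The exponent in Eq.~\eqref{relax} is optimal up to an absolute factor, because a two-body eigenstate survives with probability $e^{2t\,\mathrm{Im}\,\varepsilon}$.

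\subsection{Spin ordering at weak coupling}

We show that, for fixed $n$ and $|z|L\to0$,
\begin{equation}\label{weak}
\Gamma_{n,M}=\frac{2\gamma}{L}\bigl[\kappa_{n,M}+O(|z|L)\bigr],\qquad
\kappa_{n,M}=\begin{cases}n(n-1)/2-M&\text{(bosons)},\\ M(n-M)&\text{(fermions)}.\end{cases}
\end{equation}

All frequencies in $V(t)$ are even integers, and a collision that conserves energy can only exchange the two momenta (Appendix~\ref{a:free}). If $n_k$ is the occupation of momentum $k$, it follows that
\begin{equation}\label{average}
\frac1\pi\int_0^\pi V(t)\,dt=\sum_{i<j}\bigl(1+P_{ij}-\delta_{k_i,k_j}\bigr)=\Theta_{n,M}-\sum_k\binom{n_k}{2}.
\end{equation}
For fermions, at most $M$ momenta are doubly occupied. This value is attained by two nested Fermi seas.

For bosons, the particles of momentum $k$ carry spin $n_k/2$. Addition of angular momenta requires $S\ge n_k-n/2$, that is, $n_k\le n-M$. By convexity, $\sum_k\binom{n_k}2\le\binom{n-M}2+\binom M2$. Equality is attained by placing $n-M$ particles at $k=0$ and $M$ at $k=1$, and coupling the two groups to their smallest total spin.

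In both cases the minimum of Eq.~\eqref{average} on $\mathcal H_{n,M}$ is $\kappa_{n,M}$. Equations~\eqref{imE} and \eqref{eigen}, with $T=\pi$, then bound all eigenvalues at once:
\begin{equation}
\Gamma_{n,M}\ge\frac{2\gamma}{L}\,\frac{\kappa_{n,M}}{(1+Cn^2|z|L)^2}.
\end{equation}
Conversely, Eq.~\eqref{average} is the first-order perturbation matrix on each level of $H_0$. Analytic perturbation theory for self-adjoint families (Ref.~\cite{Kato}, Chap.~VII) provides a branch $E=E_0+\kappa_{n,M}\zeta+\cdots$ with real coefficients. On this branch $-\mathrm{Im}\,E=\eta[\kappa_{n,M}+O(|\zeta|)]$, which proves Eq.~\eqref{weak}.

Thus, for every $n$ and sufficiently small $|z|L$, the slowest rate decreases strictly with $M$ for bosons and increases strictly with $M$ for fermions. This is the ordering seen numerically in Ref.~\cite{KU}. The minimizers above lie in the lowest free level of their sector. For small $c>0$, Eq.~\eqref{weak} therefore also gives the rate of the branch that continues the ground state of the sector.

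\subsection{Spin ordering at strong coupling}

Let $w_{n,M}$ be the lowest eigenvalue, at total spin $n/2-M$, of the Heisenberg ring
\begin{equation}
W=\sum_{j=1}^n(1\pm\Pi_{j,j+1}),\qquad\Pi_{n,n+1}=\Pi_{n,1}.
\end{equation}
Fix $n$ and $0<\theta<\pi/2$. In Appendix~\ref{a:strong} we show that, as $|z|L\to\infty$ with $|\arg z|\le\pi-\theta$,
\begin{equation}\label{strong}
\Gamma_{n,M}=\frac{2\pi^2}{3}\,n(n^2-1)\,\frac{\gamma}{|z|^2L^3}\bigl[w_{n,M}+o(1)\bigr].
\end{equation}
The lower bound in Eq.~\eqref{strong} holds without the restriction on $\arg z$. The formula covers both the Zeno limit $\gamma\to\infty$ and the limit $L\to\infty$ at any fixed $c$ and $\gamma>0$. That a Heisenberg chain splits individual levels at strong coupling is well known~\cite{Ogata,NTKU}. The additional content of Eq.~\eqref{strong} is that no state of high energy, and no bound state, decays more slowly.

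For bosons, $W$ is antiferromagnetic. When $n$ is even, the Lieb--Mattis theorem~\cite{LiebMattis} states that its lowest eigenvalue at spin $S$ increases strictly with $S$. Hence $\Gamma_{n,M}$ again decreases strictly with $M$.

For fermions, $W$ is ferromagnetic. Its levels on a ring need not be ordered by spin, as Spitzer, Starr, and Tran observed~\cite{SST}. For six sites, Appendix~\ref{a:six} gives $w_{6,2}=(7-\sqrt{17})/2$ and $w_{6,3}\le5-\sqrt{13}$. In the limit of Eq.~\eqref{strong}, therefore,
\begin{equation}
\lim\frac{\Gamma_{6,3}}{\Gamma_{6,2}}\le\frac{2(5-\sqrt{13})}{7-\sqrt{17}}<1 .
\end{equation}
At weak coupling the same ratio tends to $9/8$. The longest-lived singlet of six fermions thus outlives every triplet eigenstate at strong coupling, and no ordering of the fermionic $\Gamma_{n,M}$ holds at all couplings. This does not contradict the numerical results of Ref.~\cite{KU}, which follow one chosen Bethe state in each sector.

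\subsection{Exact Liouvillian gap}

Finally, we show that there is an absolute constant $g_0>0$ such that
\begin{equation}\label{exact}
\Delta_N=\Gamma_2\quad\text{for all }N\ge2,\qquad\text{if }|z|L\le g_0\text{ or }|z|L\ge1/g_0 .
\end{equation}

By Eqs.~\eqref{twoupper} and \eqref{main}, there is an absolute $n_0$ such that $\Gamma_{n,M}>\Gamma_2$ in all lossy sectors with $n\ge n_0$, at every coupling. Only finitely many lossy sectors with $3\le n<n_0$ remain. At weak coupling they have $\kappa_{n,M}\ge2$, whereas $\kappa=1$ for two particles.

At strong coupling we use the theorem of Caputo, Liggett, and Richthammer~\cite{CLR} that the interchange process on a graph has the same gap as the random walk. For a ring with $n\ge3$, it states that $\sum_j(1-s_{j,j+1})\ge4\sin^2(\pi/n)$ in every unitary representation of the permutation group without invariant vectors. Here $s_{ij}$ represents a transposition. By Eq.~\eqref{casimir}, this applies to $s_{ij}=\mp\Pi_{ij}$ in any lossy sector. Hence
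\begin{equation}
n(n^2-1)\,w_{n,M}\ge16\,(n-1/n)>24 .
\end{equation}
The value $24$ corresponds to the two-body upper bound~\eqref{twostrong}. Each remaining sector therefore decays faster than $\Gamma_2$ in both limits, and Eq.~\eqref{min} gives Eq.~\eqref{exact}.

In these regimes the gap is determined exactly by Eq.~\eqref{twobody}. Uniformly in $N$ and $\arg z$,
\begin{equation}
\Delta_N\sim\frac{2\gamma}{L}\quad(|z|L\to0),\qquad
\Delta_N\sim\frac{16\pi^2\gamma}{(c^2+\gamma^2)L^3}\quad(|z|L\to\infty).
\end{equation}

\section{Conclusion}

The Yang--Gaudin gas with two-body loss has a Liouvillian gap of order $\gamma/[L(1+|z|^2L^2)]$ for either statistics, either sign of the interaction, and any number of particles. For small and for large $|z|L$, the gap is exactly the two-body rate. Every state approaches the dark subspace exponentially. The reversal of spin stability proposed in Ref.~\cite{KU} holds for the slowest rates at weak coupling, and for even numbers of bosons at strong coupling. It fails for six strongly coupled fermions.

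We have not determined the spin ordering at intermediate coupling, nor proved it for odd numbers of strongly coupled bosons. We also do not expect the power $n^{1/6}$ in Eq.~\eqref{main} to be optimal.

\appendix

\section{Liouvillian spectrum}\label{a:spec}

In this Appendix, we construct the evolution and prove Eq.~\eqref{incl}.

The one-dimensional Sobolev inequality gives $0\le V\le\epsilon H_0+\mathrm{const}(n,\epsilon)$ as quadratic forms, for every $\epsilon>0$. Hence $H_\zeta$ is defined by a closed sectorial form on the Sobolev space $H^1$ (Ref.~\cite{Kato}, Chap.~VI). Its resolvent is a bounded operator placed between two factors $(H_0+1)^{-1/2}$. It therefore belongs to the Schatten class of every order $p>n/2$, and the spectrum is discrete. For every opening angle, the numerical range lies in some sector of that angle about the positive real direction. The resolvent is thus $O(|E|^{-1})$ along every ray other than the positive real axis.

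We use the following theorem (Ref.~\cite{DS}, Corollary XI.9.31). Suppose that the resolvent of a densely defined operator is in the Schatten class of order $p$, and is $O(|E|^{-1})$ along finitely many rays dividing the plane into angles smaller than $\pi/p$. Then the generalized eigenvectors span a dense subspace. This applies to both $H_{\rm eff}$ and $H_{\rm eff}^\dagger$.

Since $\mathrm{Im}\langle\psi|H_{\rm eff}|\psi\rangle\le0$, the operators $U_t=e^{-itH_{\rm eff}}$ form a contraction semigroup. For $\psi$ in the domain of $H_{\rm eff}$,
\begin{equation}\label{trace}
\mathrm{Tr}\,\mathcal A\bigl(U_t|\psi\rangle\langle\psi|U_t^\dagger\bigr)=-\frac{d}{dt}\|U_t\psi\|^2 .
\end{equation}
Thus $\rho\mapsto\mathcal A(U_t\rho U_t^\dagger)$ extends to a bounded map from trace-class operators to integrable trace-class-valued functions of $t$. The evolution is the standard minimal solution of the master equation~\cite{Davies}, which obeys
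\begin{equation}\label{duhamel}
e^{t\mathcal L}\rho=U_t\rho U_t^\dagger+\int_0^te^{(t-s)\mathcal L}\mathcal A(U_s\rho U_s^\dagger)\,ds .
\end{equation}
Because $\mathcal A$ removes two particles, this equation determines the evolution recursively in $N$. It is completely positive, and it preserves the trace by Eq.~\eqref{trace}.

Let $\rho$ be an eigenoperator with eigenvalue $\lambda$. Following the triangular argument of Ref.~\cite{Torres}, choose a nonzero particle-number block $\rho_{nn'}$ with $n+n'$ maximal. The integral in Eq.~\eqref{duhamel} does not contribute to this block, so
\begin{equation}\label{block}
U_t\rho_{nn'}U_t^\dagger=e^{\lambda t}\rho_{nn'} .
\end{equation}
Let $\mathcal P_\varepsilon$ be the finite-rank Riesz projections of $H_{\rm eff}$. The ranges of their adjoints span a dense subspace. Hence $\mathcal P_\varepsilon\rho_{nn'}\mathcal P_{\varepsilon'}^\dagger\ne0$ for some $\varepsilon$ and $\varepsilon'$. This operator also satisfies Eq.~\eqref{block}. It lies in a finite-dimensional space on which the generator of $\rho\mapsto U_t\rho U_t^\dagger$ has the single eigenvalue $-i(\varepsilon-\varepsilon'^*)$, whether or not Jordan blocks occur. This proves Eq.~\eqref{incl}.

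\section{Collisions of free particles}\label{a:free}

In this Appendix, we prove Eqs.~\eqref{E1}--\eqref{E3} by weighted time averaging, in the manner of Ingham~\cite{Ingham}. It suffices to treat states with finitely many Fourier components.

\subsection{Time averages}

Fix $k_i+k_j$ and all the other momenta. Then $r=k_i-k_j$ runs over the integers of one parity, and $H_0=r^2/2+\mathrm{const}$. All matrix elements of $V_{ij}=\sum_{q\in\mathbb Z}e^{iq(x_i-x_j)}$ between these states equal $1$. In $V_{ij}(t)$ they oscillate with the even integer frequencies $\omega=(r^2-r'^2)/2$.

Let a bar denote the average over an interval of length $T$ with the normalized triangular weight. Then $|\overline{e^{i\omega t}}|\le\min\{1,16/(\omega T)^2\}$. For $K>0$, let $\chi_{ij}$ project onto $|r|\le K$.

Consider the elements with $\max(|r|,|r'|)>K$ and $\bigl||r|-|r'|\bigr|=2m>0$. They have $|\omega|=m(|r|+|r'|)\ge mK$, and each row or column contains at most four of them for each $m$. By the Schur test, any selection of these elements of $\overline{V_{ij}}$ forms an operator of norm at most
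\begin{equation}
4\sum_{m\ge1}\min\Bigl\{1,\frac{16}{(mKT)^2}\Bigr\}\le\frac{32}{KT}.
\end{equation}
The elements with $r'=\pm r$ are unchanged by averaging. We obtain
\begin{align}
\overline{V_{ij}}&=\chi_{ij}\overline{V_{ij}}\chi_{ij}+(1+P_{ij})(1-\chi_{ij})+\mathcal E,\label{dec1}\\
\overline{V_{ij}}&=\sum_{|q|\le K}\overline{e^{iq(x_i-x_j)}}+P_{ij}(1-\chi_{ij})+\mathcal E',\label{dec2}
\end{align}
with $\|\mathcal E\|,\|\mathcal E'\|\le32/(KT)$. For Eq.~\eqref{dec2}, note that the term $q$ changes $r$ by $2q$, so $|q|>K$ implies $\max(|r|,|r'|)>K$.

\subsection{Upper bounds}

At most $K+1$ values of $r$ satisfy $|r|\le K$, so the first term of Eq.~\eqref{dec1} lies between $0$ and $(K+1)\chi_{ij}$. The triangular weight is at least $1/T$ on the middle half of its interval. Taking this middle half to be $J$, with $|J|=t$, we find
\begin{equation}\label{upper}
\int_JV_{ij}(s)\,ds\le C\bigl(tK\chi_{ij}+t+K^{-1}\bigr).
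\end{equation}
The choice $K=t^{-1/2}$ gives Eq.~\eqref{E1}.

For fermions, the Pauli principle gives
\begin{equation}\label{pauli}
\sum_{j:\,\uparrow}\chi_{ij}\le2K+1
\end{equation}
for each down spin $i$. The sum of Eq.~\eqref{upper} over active pairs is thus at most $CM[tK(2K+1)+nt+n/K]$. For $t\le T_n$ and $K=(n/t)^{1/3}$, this is at most $CMn^{2/3}t^{1/3}$, which is Eq.~\eqref{E2}.

\subsection{Lower bound}

Take $T=T_n$ and $K=n/32$, so that $\|\mathcal E\|,\|\mathcal E'\|\le1/8$. The weight is at most $2/T$, so it suffices to show $\langle\overline{V_{ij}}\rangle\ge1/4$. Inactive pairs do not contribute to Eq.~\eqref{casimir}. Hence every active pair of a lossy sector has
\begin{equation}
\langle1+P_{ij}\rangle=\Theta_{n,M}/\nu\ge1 .
\end{equation}
For bosons we used $M(n-M+1)\le n(n-1)/2$, which holds in all lossy sectors.

For fermions with $K<1$, the first term of Eq.~\eqref{dec1} is $\chi_{ij}$. Thus $\overline{V_{ij}}\ge(1+P_{ij})/2-1/8$, which suffices. For fermions with $K\ge1$, Eq.~\eqref{pauli} gives $\langle\chi_{ij}\rangle\le3K/(n-M)\le3/16$. Equation~\eqref{dec1} then gives $\langle\overline{V_{ij}}\rangle\ge1-3/8-1/8$.

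For bosons, permutation symmetry and $|\sum_je^{iqx_j}|^2\ge0$ imply $\langle e^{iq(x_i-x_j)}\rangle\ge-1/(n-1)$ at all times. Moreover, $1+P_{ij}(1-\chi_{ij})\ge(1+P_{ij})/2$. Separating the term $q=0$ in Eq.~\eqref{dec2}, we obtain
\begin{equation}
\langle\overline{V_{ij}}\rangle\ge\frac12-\frac{2K}{n-1}-\frac18\ge\frac14 .
\end{equation}

\section{Comparison with free motion}\label{a:comp}

In this Appendix, we prove Eqs.~\eqref{pair} and \eqref{global}. The argument combines positive multipliers, as in the theory of smooth perturbations~\cite{KatoSmooth}, with a dyadic decomposition of time similar to that of Ref.~\cite{CK}.

\subsection{A finite-dimensional inequality}

Consider a finite tensor product of finite-dimensional Hilbert spaces. Let $V_e(t)\ge0$ be finitely many continuous operator functions on $[0,T]$. Suppose that each acts on a fixed set $e$ of at most two factors and has bound $\beta$ in the sense of Eq.~\eqref{beta}. Let
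\begin{equation}
i\dot\phi=\zeta\sum_eV_e(t)\phi,\qquad\phi(0)=\psi,\qquad\|\psi\|=1 .
\end{equation}
For a vector function $v$, write $\|v\|_e^2=\int_0^T\langle v(t)|V_e(t)|v(t)\rangle dt$. Define
\begin{equation}
F_e=\|\psi\|_e^2,\quad G_e=\|\phi\|_e^2,\quad \ell=1-\|\phi(T)\|^2=2\eta\sum_eG_e,\quad
\mu=|\zeta|\max_j\sum_{e\ni j}\sqrt{G_e},
\end{equation}
where $j$ labels the factors. We show that, with $C$ independent of the number and dimensions of the factors,
\begin{equation}\label{lemma}
\sqrt{F_e}\le\sqrt{G_e+\beta\ell}+C\beta\mu .
\end{equation}

Call a continuously differentiable Hermitian operator function $a(t)$ a \emph{multiplier} if $\dot a\le0$ and $a(T)=0$.

\emph{Step 1.} For a multiplier $a$, a constant vector $v$, and any index $f$, we claim that
\begin{equation}\label{chain}
\|av\|_f^2\le C_0\beta\,\|a(0)\|\,\langle v|a(0)|v\rangle,\qquad C_0=\Bigl(\sum_{l\ge1}2^{-l/6}\Bigr)^2 .
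\end{equation}
For $I=[s,s']$ put $a_I=a(s)-a(s')\ge0$. Let $\mathcal I_l$ be the set of dyadic intervals of length $2^{-l}T$ that are the left half of their parent interval, and let $I'$ be the corresponding right half. For almost every $t$,
\begin{equation}
a(t)=\sum_{l\ge1}\sum_{I\in\mathcal I_l}\mathbf 1_I(t)\,a_{I'} .
\end{equation}
We have $a_{I'}^2\le\|a(0)\|a_{I'}$ and $\sum_{I\in\mathcal I_l}a_{I'}\le a(0)$. By Eq.~\eqref{beta},
\begin{equation}
\Bigl\|\sum_{I\in\mathcal I_l}\mathbf 1_Ia_{I'}v\Bigr\|_f^2\le\beta2^{-l/3}\sum_{I\in\mathcal I_l}\|a_{I'}v\|^2\le\beta2^{-l/3}\|a(0)\|\langle v|a(0)|v\rangle .
\end{equation}
The triangle inequality in $l$ gives Eq.~\eqref{chain}.

\emph{Step 2.} Let $b$ be a multiplier acting on a fixed set of at most $m$ factors. Integrating the derivative of $\langle\phi|b|\phi\rangle$ gives
\begin{equation}\label{identity}
-\int_0^T\langle\phi|\dot b|\phi\rangle dt=\langle\psi|b(0)|\psi\rangle+2\sum_f\mathrm{Im}\Bigl[\zeta\int_0^T\langle b\phi|V_f|\phi\rangle dt\Bigr].
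\end{equation}
If $f$ is disjoint from the factors of $b$, then $0\le bV_f\le\|b(0)\|V_f$. These terms together contribute between $-\|b(0)\|\ell$ and $0$. By the Cauchy--Schwarz inequality, the remaining terms contribute at most $2m\mu\max_f\|b\phi\|_f$ in absolute value.

\emph{Step 3.} Fix $e$. Let $\mathfrak M_m$ be the set of multipliers that act on at most $m$ factors and satisfy $\|a(0)\|\le1$ and $\langle\psi|a(0)|\psi\rangle\le F_e/\beta$. Define
\begin{equation}
X=\sup_{m\ge2}\ \sup_{a\in\mathfrak M_m}\ \max_f\frac{\|a\phi\|_f}{m}.
\end{equation}
This is finite because the $V_f(t)$ are uniformly bounded.

Given $a\in\mathfrak M_m$ and $f$, put $b(t)=\int_t^Ta(s)V_f(s)a(s)\,ds$. Equation~\eqref{chain} implies $b(0)\le C_0\beta\,a(0)$, so $b/(C_0\beta)\in\mathfrak M_{m+2}$. For this $b$, the left-hand side of Eq.~\eqref{identity} is $\|a\phi\|_f^2$. Step 2 gives
\begin{equation}
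\|a\phi\|_f^2\le C_0F_e+2C_0(m+2)^2\beta\mu X .
\end{equation}
Dividing by $m^2$ and taking the supremum, we obtain $X^2\le C_0F_e+8C_0\beta\mu X$. Hence
\begin{equation}\label{X}
X\le C\bigl(\sqrt{F_e}+\beta\mu\bigr).
\end{equation}

\emph{Step 4.} Now take $b(t)=\int_t^TV_e(s)\,ds$, so that $b/\beta\in\mathfrak M_2$. The left-hand side of Eq.~\eqref{identity} is $G_e$, and $\langle\psi|b(0)|\psi\rangle=F_e$. Step 2 and Eq.~\eqref{X} give
\begin{equation}
F_e\le G_e+\beta\ell+8\beta\mu X\le G_e+\beta\ell+C\beta\mu\bigl(\sqrt{F_e}+\beta\mu\bigr).
\end{equation}
Solving this quadratic inequality for $\sqrt{F_e}$ proves Eq.~\eqref{lemma}.

\subsection{Application to the Yang--Gaudin model}

Restrict each particle to $|k_j|\le\Lambda$, and compress each $V_{ij}$ to the resulting space. This preserves the tensor structure, the symmetries, and Eq.~\eqref{beta}. Let $\phi(t)$ be the cutoff evolution in the interaction picture.

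By symmetry, $G_e=\ell/(2\eta\nu)$ for active pairs and $G_e=0$ for the others. Thus $\mu^2\le n^2|\zeta|^2\ell/(2\eta\nu)$, and squaring Eq.~\eqref{lemma} gives Eq.~\eqref{pair}.

For Eq.~\eqref{global}, regard the whole sector as a single factor, with the single operator $V(t)$. Then $\ell=2\eta G$ and $\mu=|\zeta|\sqrt G$. Since $\eta\le|\zeta|$, Eq.~\eqref{lemma} gives $\sqrt F\le(1+C\beta|\zeta|)\sqrt G$.

It remains to remove the cutoff. The form of $H_\zeta-E$ is coercive on $H^1$ when $\mathrm{Re}\,E$ is sufficiently negative, and trigonometric polynomials are dense in $H^1$. The cutoff resolvents are Galerkin approximations, so they converge strongly for such $E$, including some with $\mathrm{Im}\,E>0$. By the Trotter--Kato theorem (Ref.~\cite{Kato}, Chap.~IX), the contraction semigroups converge strongly, and so $\ell$ converges. This proves both inequalities for trigonometric polynomials $\psi$. They extend to all $\psi$, because $\ell$ and, by Eq.~\eqref{E1}, $F_{ij}$ are continuous in $\psi$.

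\section{Strong-coupling limit}\label{a:strong}

In this Appendix, we prove Eq.~\eqref{strong}. In a dark sector both $\Gamma_{n,M}$ and $w_{n,M}$ vanish, so we consider a lossy sector. We use spinor wave functions for both statistics.

Write $V=\tau^\dagger\tau$, where $\tau\psi$ is $(\sqrt2\pi)^{1/2}$ times the restriction of $\psi\in H^1$ to the collision planes. The adjoint $\tau^\dagger$ maps square-integrable functions on the planes injectively to distributions. For a normalized eigenvector $\psi_\zeta$, put $u_\zeta=\zeta\tau\psi_\zeta$. Then
\begin{equation}\label{ueq}
(H_0-E)\psi_\zeta=-\tau^\dagger u_\zeta,\qquad-\mathrm{Im}\,\varepsilon=\frac{8\pi^4\gamma}{|z|^2L^3}\|u_\zeta\|^2 .
\end{equation}
We must therefore show that the infimum of $\|u_\zeta\|^2$ over eigenvectors tends to
\begin{equation}
u_*^2=\frac{n(n^2-1)}{12\pi^2}\,w_{n,M}.
\end{equation}
We may assume that the total momentum $p$ is definite. Multiplication by $e^{i\sum_jx_j}$ shifts $p$ by $n$ and leaves $\|u_\zeta\|$ unchanged, so we may also take $0\le p<n$.

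\subsection{The hard-core problem}

Let $H_\infty$ be the operator $-\sum_j\partial_j^2$ with Dirichlet conditions on the collision planes. In the region $x_1<\dots<x_n<x_1+2\pi$, write $\psi=e^{ip\sum_jx_j/n}\varphi$. The function $\varphi$ lives on a simplex with $n$ faces, and the height over each face is $\sqrt2\pi$.

Since the simplex is convex, functions in the domain of $H_\infty$ at fixed $p$ are $H^2$ in each region~\cite{Grisvard}. Green's formula gives
\begin{equation}\label{green}
H_0\psi=H_\infty\psi-\tau^\dagger u[\psi],\qquad
u[\psi]=-(\sqrt2\pi)^{-1/2}(1\pm\Pi_{j,j+1})\,\partial_\perp\psi\quad\text{on face }j,
\end{equation}
where $\partial_\perp$ is the outward normal derivative. The two terms in $u[\psi]$ come from the two sides of the plane.

For a Dirichlet eigenfunction $g$ of the simplex with eigenvalue $E_{\rm rel}$, we use Rellich's identity with the origin at the vertex opposite face $j$. It gives~\cite{Christianson,Metras}
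\begin{equation}
\sqrt2\pi\int_{\text{face }j}|\partial_\perp g|^2=2E_{\rm rel}\|g\|^2 .
\end{equation}
We apply this to the spin components of $(1\pm\Pi_{j,j+1})\varphi$. Each face is shared by two regions, and $(1\pm\Pi)^2=2(1\pm\Pi)$. A normalized eigenvector of $H_\infty$ therefore satisfies
\begin{equation}\label{rellich}
\|u[\psi]\|^2=\frac{E_{\rm rel}}{\pi^2}\,\frac{\langle\varphi|W|\varphi\rangle}{\langle\varphi|\varphi\rangle}.
\end{equation}

The function $\varphi_0=\prod_{i<j}\sin[(x_j-x_i)/2]$ is a Slater determinant with momenta $j-(n+1)/2$, and it is positive in the simplex. It is thus the Dirichlet ground state, with $E_{\rm rel}=n(n^2-1)/12$. Hence $\|u[\psi]\|\ge u_*$.

Equality is attained by $\varphi=\varphi_0\xi$, where the spin vector $\xi$ minimizes $W$ at spin $n/2-M$. Choose $\xi$ to be an eigenvector of the cyclic shift, with eigenvalue $\omega$. Periodicity and statistics require $e^{2\pi ip/n}=(\pm1)^{n-1}\omega$. The right-hand side is an $n$th root of unity, so a suitable integer $p$ exists.

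\subsection{Lower bound}

Consider any sequence with $|\zeta|\to\infty$, $\eta>0$, and $\|u_\zeta\|$ bounded. We first show that $\psi_\zeta$ has a convergent subsequence.

Put $Y_K=\sum_{i<j}(1+P_{ij})(1-\chi_{ij})$. Equation~\eqref{dec1} gives $F\ge(T/2)[\langle Y_K\rangle-C_n/(KT)]$. Combining this with Eq.~\eqref{eigen}, we obtain
\begin{equation}\label{Y}
\langle Y_K\rangle\le C_n\Bigl[(|\zeta|^{-2}+T)\|u_\zeta\|^2+\frac1{KT}\Bigr].
\end{equation}
With $T=K^{-1/2}$ and $K\ge1$, the upper limit of $\langle Y_K\rangle$ along the sequence is $O(K^{-1/2})$.

Fix momenta $q_1,\dots,q_n$ whose spread $\max q-\min q$ exceeds $2K$. The span of their permutations is invariant under $Y_K$. A vector in the kernel of $Y_K$ on this span changes sign whenever two momenta with $|q_a-q_b|>K$ are exchanged. These pairs $(a,b)$ form a connected graph: every label is joined to the largest or to the smallest momentum, and those two are joined to each other. The exchanges thus generate all permutations, so the kernel contains only totally antisymmetric functions.

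Only finitely many matrices arise in this way for given $n$. Their nonzero eigenvalues are therefore at least $1/C_n$. By Eq.~\eqref{casimir}, a lossy sector is orthogonal to the antisymmetric functions. The weight of $\psi_\zeta$ on momenta with spread greater than $2K$ is thus at most $C_n\langle Y_K\rangle$. Only finitely many plane waves have spread at most $2K$ and $0\le p<n$. Together with Eq.~\eqref{Y}, this proves that the sequence is precompact.

Pass to a subsequence along which $\psi_\zeta\to\psi$ in norm and $u_\zeta\to u$ weakly. Testing Eq.~\eqref{ueq} against a plane wave not orthogonal to $\psi$ shows that $E$ converges. Then $\langle H_0\rangle=E-\zeta\|u_\zeta\|^2/|\zeta|^2$ is bounded. Hence $\psi\in H^1$ and $\tau\psi=0$. The limit of Eq.~\eqref{ueq} shows that $\psi$ is an eigenvector of $H_\infty$ with $u=u[\psi]$. By weak lower semicontinuity,
\begin{equation}
\liminf\|u_\zeta\|\ge\|u[\psi]\|\ge u_* .
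\end{equation}

\subsection{Upper bound}

We use a large-coupling resolvent expansion of the kind known for Robin Laplacians~\cite{Belgacem}, at the momentum $p$ of the minimizer found above. Put $R_\zeta=(H_\zeta+1)^{-1}$, including $\zeta=0$ and $\zeta=\infty$. The operator $Q=\tau R_0\tau^\dagger$ is bounded, nonnegative, and injective. The operator $D$ defined by $Df=u[R_\infty f]$ is bounded.

Equation~\eqref{green} gives $R_\infty=R_0-R_0\tau^\dagger D$, and applying $\tau$ gives $\tau R_0=QD$. We insert these into $R_\zeta=R_0-R_0\tau^\dagger(Q+\zeta^{-1})^{-1}\tau R_0$ and find
\begin{equation}\label{res}
R_\zeta=R_\infty+\zeta^{-1}D^\dagger Z_\zeta D,\qquad\zeta\tau R_\zeta=Z_\zeta D,\qquad Z_\zeta=Q(Q+\zeta^{-1})^{-1}.
\end{equation}
For $|\arg\zeta|\le\pi-\theta$, the spectral theorem gives $\|Z_\zeta\|\le1/\sin\theta$, and $Z_\zeta\to1$ strongly.

Let $E_*$ be the energy of the minimizer, and let $\mathcal P$ be the corresponding finite-rank eigenprojection of $H_\infty$ in the sector. By first-order perturbation theory for Eq.~\eqref{res}, $R_\zeta$ has an eigenvalue
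\begin{equation}
(E_*+1)^{-1}+\zeta^{-1}[\lambda_*+o(1)],
\end{equation}
where $\lambda_*$ is the lowest eigenvalue of $\mathcal PD^\dagger D\mathcal P$ on the range of $\mathcal P$. Along a subsequence, its normalized eigenvectors converge to an eigenvector $\psi$ of this matrix with eigenvalue $\lambda_*$. On the range of $\mathcal P$ we have $u[\psi]=(E_*+1)D\psi$, so $\|u[\psi]\|=u_*$. Finally,
\begin{equation}
u_\zeta=(E+1)Z_\zeta D\psi_\zeta\longrightarrow u[\psi]
\end{equation}
in norm. This completes the proof of Eq.~\eqref{strong}.

\section{The six-site ferromagnetic ring}\label{a:six}

In this Appendix, we verify the level inversion of Ref.~\cite{SST} for $W=\sum_{j=1}^6(1-\Pi_{j,j+1})$.

Consider two down spins with total momentum $\pi m/3$. The amplitudes $f_r$ at separation $r$ obey $f_{6-r}=(-1)^mf_r$. With $y=2\cos(\pi m/6)$,
\begin{equation}
(Wf)_1=2f_1-yf_2,\qquad(Wf)_r=4f_r-y(f_{r-1}+f_{r+1})\quad(r=2,3).
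\end{equation}
The eigenvalues are
\begin{equation}\label{list}
\begin{array}{ll}
m=0:\ \ 0,\ 5\pm\sqrt5;\qquad&m=\pm1:\ \ 1,\ 5;\\
m=\pm2:\ \ 3,\ (7\pm\sqrt{17})/2;\qquad&m=3:\ \ 4,\ 2 .
\end{array}
\end{equation}
The first entry of each list is the one-magnon energy $2-2\cos(\pi m/3)$ and belongs to $S\ge2$. The other entries have $S=1$. Hence $w_{6,2}=(7-\sqrt{17})/2>1.43$.

For three down spins at sites $j_1,j_2,j_3$, take the amplitudes $(-1)^{j_1+j_2+j_3}g_b$, where $b=1,2,3$ is the number of blocks of adjacent down spins. Then $W$ acts on $(g_1,g_2,g_3)$ as
\begin{equation}
\begin{pmatrix}2&2&0\\1&6&1\\0&6&6\end{pmatrix},
\end{equation}
whose eigenvalues are $4$ and $5\pm\sqrt{13}$. The value $5-\sqrt{13}$ does not occur in Eq.~\eqref{list}, so it belongs to a singlet. Therefore $w_{6,3}\le5-\sqrt{13}<1.40$.

\end{document}
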